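# A Sharp Relation between the Maximum Mass and the Tidal Deformability of Quark Stars in Rastall-Rainbow Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sharp analytic relation between the maximum mass and the tidal deformability $\Lambda$ of quark stars in Rastall-Rainbow (R-R) gravity. These stars are general-relativistic stars whose effective squared sound speed decreases with pressure towards $1/3$. For every causal equation of state of this kind, we prove that $\Lambda$ at given $M/M_{\max}$ is at least its value for a linear equation of state. The comparison uses only the mean squared sound speed $\bar s$ at low pressure. It holds for $\bar s\le2/3$ and below a threshold in $M/M_{\max}$, and equality is attained. As a consequence, $\bar s\le5/11$ and $M_{\max}\ge2.5M_\odot$ force $\Lambda(1.4M_\odot)>585$, above the GW170817 limit of 580. This excludes an explicit region of the model parameters, containing most of the sets previously reported as compatible with GW170817 and GW190814. No numerical integration is used.

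## I. INTRODUCTION

Compact stars test general relativity (GR) and dense matter at the same time. If quark matter is stable at zero pressure, some of them may be self-bound quark stars [1]. Two gravitational wave events constrain this possibility from opposite sides. GW170817 gives $\Lambda(1.4M_\odot)=190^{+390}_{-120}$ at 90% credibility [2], which limits the size of ordinary stars. The secondary of GW190814 has a mass of $2.50$–$2.67M_\odot$ [3], which requires stiff matter if it is a star.

R-R gravity [4] combines Rastall's theory [5] with gravity's rainbow [6]. Tangphati, Gogoi, Pradhan and Banerjee [7] integrated its structure equations for the interacting quark matter of Zhang and Mann [8]. They reported agreement with both events in every case considered. Their comparison was made in the mass-radius plane, and $\Lambda$ was not computed. Love numbers of polytropes in Rastall gravity were studied in Ref. [9].

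In GR the tension between $M_{\max}$ and $\Lambda$ has been examined numerically for particular quark models [8,10,11]. Model-independent limits go back to Rhoades and Ruffini [12] and to the maximally compact equation of state (EoS) [13,14]. The closest work to ours is that of Sun and Lattimer [15]. Under a pointwise bound on the sound speed, they identify the linear self-bound EoS as the one that minimizes $\Lambda$ at given $M$ and $M_{\max}$. Their argument uses Pontryagin's principle, with switching functions integrated along candidate solutions.

Here we give a global analytic proof of such a bound for the class of EoS to which R-R quark matter belongs. We also replace the largest sound speed by its mean over the outer layers, which is smaller. The new step compares the maximum masses of two EoS that *cross*. The principle that pointwise stiffer matter gives heavier and more deformable stars is familiar, and we do not claim it as new. We prove the version that we need, which also covers profiles out of equilibrium.

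Section II reduces the R-R equations to a convenient form, and Section III gives the effective EoS. Section IV proves the bound, Section V applies it to the two events, and Section VI concludes. We set $G=c=1$.

## II. FIELD EQUATIONS OF RASTALL-RAINBOW GRAVITY

### A. Rainbow theory

As in Ref. [7], the rainbow functions $\Xi,\Sigma$ are constant over the star, and

$$ds^2=-\frac{e^{2\nu}}{\Xi^2}dt^2+\frac{e^{2\zeta}dr^2+r^2d\Omega^2}{\Sigma^2}.\tag{1}$$

Rescaling $t$ and $r$ removes both functions. If the unscaled coordinates are instead taken as the observables, all masses and radii are multiplied by $\Sigma$. In either reading $\Lambda$ and $M/M_{\max}$ are unchanged, so we put $\Xi=\Sigma=1$. The masses in Table III of Ref. [7] grow as $\Sigma^3$, contrary to this scaling. We therefore use only the parameter values of that paper.

### B. Rastall theory

For $\eta>1/2$, the equations $R_{\mu\nu}-\frac\eta2g_{\mu\nu}R=8\pi T_{\mu\nu}$ are Einstein's equations [16] for a fluid with

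$$\tilde\rho=\frac{(3\eta-1)\rho+3(\eta-1)p}{2(2\eta-1)},\qquad \tilde p=\frac{(\eta+1)p+(\eta-1)\rho}{2(2\eta-1)}.\tag{2}$$

This identity is algebraic, so it also holds for tidal perturbations. Matching to vacuum without a surface layer requires $\nu'$ to be continuous, and hence $\tilde p(R)=0$. The condition $p(R)=0$ used in Ref. [7] is equivalent to this only for $\eta=1$. Except in Section III, we drop the tildes.

### C. Stellar structure equations

We call an EoS *admissible* if $\rho(p)$ is smooth on $[0,\infty)$, with $\rho_s=\rho(0)>0$ and $d\rho/dp\ge1$. Each central pressure $p_c>0$ then gives one regular star of finite radius [17], which depends continuously on $p_c$.

We define $M_{\max}$ as the supremum of the masses of all these stars, stable or not. The *principal* star of mass $M$ is the one with the least $p_c$. The branch that rises from $M=0$, where the static stability criterion holds, consists of principal stars.

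With $m$ the usual mass function, put

$$V=\tfrac{4\pi}3r^3,\quad u=m+Vp,\quad w=\rho+p,\quad a=r\nu',\quad k=\frac{u}{u+2Vp},\quad z=\frac{Vw}{u}.$$

Then

$$e^{-2\zeta}=1-\frac{2u-2Vp}{r},\qquad a=e^{2\zeta}\,\frac{u+2Vp}{r},\qquad 1-k=\frac{2kzp}{w}.\tag{3}$$

The Tolman-Oppenheimer-Volkoff equations become

$$\frac{dV}{du}=J\equiv\frac{3}{w(3-a)},\qquad -\frac{dp}{du}=F\equiv\frac{a}{V(3-a)}.\tag{4}$$

The advantage of the variable $u$ is that the EoS enters only the first equation. As functions of $(r,u,p)$,

$$\begin{aligned}
r\partial_r\ln a&=2-3k-2a, & u\partial_u\ln a&=k(1+2a), & p\partial_p\ln a&=(1-k)(1-a),\\
r\partial_r\zeta&=-a, & u\partial_u\zeta&=ka, & p\partial_p\zeta&=-\tfrac12(1-k)a.
\end{aligned}\tag{5}$$

Let a dot denote $d/d\ln r$ along a star, and let $\Gamma=1+d\rho/dp$. Then

$$\begin{aligned}
\dot a&=a\{2-2a+3k[z(1+a)-1]\},\\
\dot z&=z[3(1-z)-a(\Gamma-z)],\\
\dot k&=k[(3k-1)za-3(1-k)(1-z)].
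\end{aligned}\tag{6}$$

At the center $a=0$ and $z=1$. At the surface $k=1$, and

$$C\equiv\frac MR=\frac a{1+2a},\qquad M^2\rho_s=\frac{3}{4\pi}C^3z.\tag{7}$$

## III. INTERACTING QUARK MATTER EoS

For $\lambda>0$, the EoS of Ref. [8] has the parametric form

$$p=X^2+bX-B_{\rm eff},\qquad\rho=3X^2+bX+B_{\rm eff},\qquad b^2=\frac{16\bar\lambda B_{\rm eff}}{\pi^2}.$$

Substituting in Eq. (2) and eliminating $X$ gives

$$\tilde\rho=3\tilde p+f^2[\omega^2+\eta(1-\eta)]-f\sqrt{f^2\omega^2+4\tilde p},\tag{8}$$

where

$$f=\frac b{2\eta-1},\qquad\omega^2=\eta^2+\frac{\pi^2(2\eta-1)}{4\bar\lambda}.\tag{9}$$

The slope $d\tilde\rho/d\tilde p$ increases from $3-2/\omega$ at the surface towards 3. The effective EoS is therefore convex, and it is admissible exactly when $\omega\ge1$. Its surface density is $\rho_s=f^2(\omega-\eta)(\omega+\eta-1)$.

For any admissible EoS we define the mean squared sound speed of the outer layers by

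$$\bar s=\frac{\rho_s/5}{\rho(\rho_s/5)-\rho_s}.\tag{10}$$

For Eq. (8) this is

$$\frac1{\bar s}=3-\frac{4}{\omega+\sqrt{\omega^2+\frac45(\omega-\eta)(\omega+\eta-1)}}.\tag{11}$$

The *linear* EoS $\rho=\sigma+p/s$ has constant $\Gamma=1+1/s$ and $w=\sigma+\Gamma p$. By scaling, its maximum mass is $\mathcal M(\Gamma)/\sqrt\sigma$ for a function $\mathcal M$, which is finite by Eq. (7) and Lemma 1 below. Equation (8) becomes linear in two limits. As $\bar\lambda\to0$ it has $s=1/3$, and as $\bar\lambda\to\infty$ with $\eta\ge1$ it has $s=\eta/(3\eta-2)$.

## IV. ANALYTICAL RESULTS AND DISCUSSION

### A. Profiles inside a star

We repeatedly bound a variable by a barrier that it meets at the center. Let $D$ be the deviation from the barrier, counted positive on the forbidden side. It is enough to check that $\dot D\le0$ on the barrier. Indeed, this gives $\dot D\le\ell D$ wherever $D>0$, with $\ell$ locally bounded. In each case below $\ell$ tends to $-3$ or $-5$ at the center, so $D$ cannot become positive.

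**Lemma 1.** *Suppose $\Gamma\ge1+5c$ throughout a star, with $1/5\le c\le3/5$. Then $z\le1-ca$. Moreover, $a<A$ for every $A\ge1$ with $3cA(1+A)>2+A$, by a margin that does not depend on the star.*

*Proof.* On $z=1-ca$, Eq. (6) gives

$$\dot z+c\dot a\le ca^2[3k(1-c-ca)-3+2c+ca].$$

The bracket is affine in $k$. It is negative at $k=0$, because $ca\le1$, and at $k=1$. This proves the first claim, and hence

$$\dot a/a\le2-2a+3ka(1-c-ca).$$

At $a=A$ the right side is nonpositive for $k=0$ and negative for $k=1$. Since $w\ge2p$, Eq. (3) gives $k\ge1/2$. The right side is thus negative in a fixed neighborhood of $A$. ∎

Taking $c=1/5$ shows that every admissible star has $z\le1$ and $a<11/5$. In particular, $u$ increases outwards.

### B. Profiles at fixed mass

The condition $0<a<3$ is equivalent to $3r-7u+4Vp>0$. This region is preserved when $r$ or $p$ increases.

A *subsolution* of mass $M$ is a pair $V_0(u),p_0(u)$ on $[0,M]$ lying in this region, with $p_0$ bounded, $V_0/u$ bounded above and below, and

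$$V_0'\le J,\qquad -p_0'\ge F,\qquad p_0(M)=0.\tag{12}$$

For example, a star is a subsolution for any EoS that has lower density over its pressure range.

**Lemma 2.** *If an admissible EoS has a subsolution of mass $M$, it has a star of mass $M$. The principal one satisfies $V\ge V_0$ and $p\le p_0$ at every $u$.*

*Proof.* We need two monotonicity properties. First, Eq. (5) gives

$$r\partial_r\ln F=-\frac{3(1+3k+a)}{3-a}<0.$$

Second, if $(r,u,p_1)$ lies on a star, then $J(r,u,p)\le J(r,u,p_1)$ for $p\ge p_1$. To see this, note that $w(p)\ge\hat w\equiv w(p_1)+2(p-p_1)$. Also $V\hat w\le u+2Vp$, because $z\le1$. Since $\partial_pa=2Ve^{2\zeta}(1-a)/r$,

$$\partial_p[\hat w(3-a)]\ge2(3-a)-2a\max(1-a,0)>0.$$

Now take a star of mass $M_1\le M$ with $p\le p_0$ on $[0,M_1]$. Wherever $V_0>V$,

$$(V_0-V)'\le J(V_0,p_0)-J(V,p_0)\le L\,(V_0-V).$$

Here and below $L=O(u^{-1/3})$ is integrable. Gronwall's inequality gives $V\ge V_0$. It follows that

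$$(p_0-p)'\le F(V,p)-F(V,p_0)\le L\,(p_0-p).$$

If $M_1<M$, then $p_0-p>0$ at $u=M_1$, and therefore on all of $[0,M_1]$.

Increase $p_c$ from zero. The conditions $M_1<M$ and $p<p_0$ hold initially and are open. They must fail no later than $p_c=p_0(0)$. We have just shown that the second cannot fail while the first holds. At the first failure, therefore, $M_1=M$, and that star is the principal one. ∎

### C. Tidal deformability

The logarithmic derivative $y=\dot H/H$ of the static quadrupolar perturbation obeys [18,19]

$$\dot y+y^2+ye^{2\zeta}[1+4\pi r^2(p-\rho)]+4\pi r^2e^{2\zeta}\Big[5\rho+9p+w\frac{d\rho}{dp}\Big]=6e^{2\zeta}+4a^2.$$

It equals 2 at the center and drops by $4\pi R^3\rho_s/M$ across the surface. Outside the star, $H\propto h_1+3\Lambda h_2$, where

$$x=\frac rM-1,\qquad h_1=x^2-1,\qquad h_2=\tfrac58Q_2^2(x)=x^{-3}\Big(1+\frac{8}{7x^2}+\frac{25}{21x^4}+\dots\Big).$$

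With $y_i=\dot h_i/h_i$, this gives

$$\Lambda=\frac{h_1}{3h_2}\,\frac{y_1-y}{y-y_2},\tag{13}$$

which decreases with $y$ for $y>y_2$.

Define $\Theta=y+3k(1-z)-1+2a$, with $k=1$ and $z=0$ outside. This function equals 1 at the center and is continuous at the surface. Using Eq. (6) and $e^{2\zeta}=1+(3k-1)a$, we obtain a relativistic form of Radau's equation,

$$\dot\Theta=-\Theta^2+\Theta[6k-3+2a-3kz(2-a)]+4e^{2\zeta}.\tag{14}$$

The bracket equals $-\dot P/P$, where $P=a^2e^{-\nu-3\zeta}/r$. Thus $Y=P\Theta$ satisfies

$$\dot Y=4e^{2\zeta}P-Y^2/P.\tag{15}$$

It tends to zero at the center and is positive elsewhere.

**Lemma 3.** *Let stars I and II have the same mass, with $r_{\rm I}\ge r_{\rm II}$ and $p_{\rm I}\le p_{\rm II}$ at every $u$. If $a\le1$ throughout star II, then $\Lambda_{\rm I}\ge\Lambda_{\rm II}$.*

*Proof.* Fix $r$, and let $u_{\rm I}\le u_{\rm II}$ be the values of $u$ there, with $u=M$ outside a star. By Eq. (3), $a\le1$ is equivalent to $u\le r/3$. It therefore holds at this $r$ for all $u\le u_{\rm II}$ and all $p$.

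Let $\Phi=a^2e^{-n\zeta}$ with $n=0,1,3$. Equation (5) gives

$$\partial_p\Phi\ge0,\qquad(\partial_u-F\partial_p)\ln\Phi=\frac{3k(2+2a-na)}{u(3-a)}>0.$$

For $u_{\rm I}\le u\le u_{\rm II}$ we have $r_{\rm I}(u)\ge r$, and so $-p_{\rm I}'\le F(r,u,p_{\rm I})$. Hence $\Phi(r,u,p_{\rm I}(u))$ increases on this interval. Raising $p_{\rm I}$ to $p_{\rm II}$ at its end increases $\Phi$ again. We conclude that $\Phi_{\rm I}(r)\le\Phi_{\rm II}(r)$.

The case $n=0$ gives $\nu_{\rm I}\ge\nu_{\rm II}$, since $\nu=-\int_r^\infty a\,dr/r$. The other two cases then show that $P$ and $e^{2\zeta}P$ are no larger in star I. By Eq. (15), $D=Y_{\rm II}-Y_{\rm I}$ obeys

$$\dot D\ge-(Y_{\rm I}+Y_{\rm II})D/P_{\rm I}.$$

A negative $D$ would grow in magnitude inwards, whereas $D\to0$ at the center. So $D\ge0$, and $y_{\rm I}\le y_{\rm II}$ at large $r$. Equation (13) completes the proof. ∎

### D. Variation of the sound speed

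The next lemma says how much surface density can be traded for sound speed without lowering the maximum mass.

**Lemma 4.** *The function $\mathcal M(\Gamma)^2e^{\Gamma/4}$ is nonincreasing for $5/2\le\Gamma\le4$.*

*Proof.* Put

$$c=\frac{\Gamma-1}5,\qquad A=\frac{20-3\Gamma}8,\qquad\varphi=4+A,\qquad\psi=\frac{\varphi\Gamma}{\Gamma+4}.$$

The inequality $3c>(2+A)/[A(1+A)]$ holds at both ends of the interval. Its right side is convex in $\Gamma$, so it holds throughout. By Lemma 1, every linear star has $a<A\le25/16$, and $a\le1$ if $\Gamma\ge7/2$. Since $w\ge\Gamma p$, Eq. (3) also gives

$$1-k\le2kz/\Gamma,\qquad k\ge\Gamma/(\Gamma+2z)\ge5/9.\tag{16}$$

Take any such star, let $\theta=1-a/3$, and deform the star at fixed $u$ by

$$r\to re^{-\epsilon\theta},\qquad p\to pe^{\epsilon\varphi}.$$

Change the EoS at the same time by

$$\sigma\to\sigma e^{\epsilon\psi},\qquad\Gamma\to\Gamma e^{-4\epsilon\psi/\Gamma}.$$

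Since $\varphi-4\psi/\Gamma=\psi$, this multiplies $w$ by $e^{\epsilon\psi}$. To first order, $\ln a$ changes by $\epsilon\chi$, where

$$\chi=\theta(3k-2+2a)+\varphi(1-k)(1-a).$$

The two inequalities (12) hold strictly to first order if

$$\varphi>3\theta+\frac{3\chi}{3-a},\qquad G\equiv3\theta+\dot\theta+\frac{a\chi}{3-a}>\psi.\tag{17}$$

The first condition reads

$$\varphi[3k+a(2-3k)]>(3-a)(1+3k+a).$$

It is affine in $k$. It holds at $k=1$ because $\varphi>4+a$, and weakly at $k=1/2$ because $\varphi\ge5$. It therefore holds for $5/9\le k\le1$.

For the second condition, Eq. (6) gives

$$G=\frac53+\frac{(a-2)^2}3+k(1-z)a(1+a)+(1-k)\frac{a(1-a)(\varphi-3+a)}{3-a},\tag{18}$$

while

$$\psi=2+\frac\Gamma8-\frac{(\Gamma-4)^2}{2(\Gamma+4)}.\tag{19}$$

*Case $a\le1$.* The last term of Eq. (18) is nonnegative, and $1-z\ge ca$. Moreover,

$$kc\ge\frac{\Gamma(\Gamma-1)}{5(\Gamma+2)}\ge\gamma\equiv\frac16+\frac5{36}\Big(\Gamma-\frac52\Big).$$

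Using $a^3\ge\frac32a^2-\frac9{16}a$, we find

$$G\ge3-\Big(\frac43+\frac{9\gamma}{16}\Big)a+\Big(\frac13+\frac{5\gamma}2\Big)a^2.$$

The minimum of this quadratic exceeds $2.32$ at $\Gamma=5/2$ and $2.53$ at $\Gamma=4$. The quadratic is affine in $\Gamma$, so $G>2+\Gamma/8\ge\psi$.

*Case $a>1$.* Here $\Gamma\le7/2$, $z\le0.7$ and $k>5/8$. By Eq. (16), the last two terms of Eq. (18) are together at least $ka$ times

$$(1-z)(1+a)-\frac45\,z\,\frac{(a-1)(\varphi-3+a)}{3-a}.$$

We use $1-z\ge ca$, $\varphi-3\le41/16$ and $z/(3-a)\le(1-0.3a)/(3-a)\le0.37$. For $1\le a\le25/16$ the expression is then at least

$$2(c-0.3)+0.3a(1+a)-0.296(a-1)\big(a+\tfrac{41}{16}\big)>2c-0.1.$$

Putting $\beta=\frac58(2c-0.1)=\frac\Gamma4-\frac5{16}$, we obtain

$$G\ge\frac53+\frac{(a-2)^2}3+\beta a\ge\frac53+2\beta-\frac34\beta^2.$$

The last expression is concave in $\Gamma$. It exceeds $2.21$ at $\Gamma=5/2$ and $2.55$ at $\Gamma=7/2$. The function $\psi$ lies below its tangent at $\Gamma=5/2$, whose values at these two points are less than $2.14$ and $2.53$. Hence $G>\psi$ again.

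After division by their undeformed values, both sides of (12) are smooth functions of $\epsilon$ and $(a,k,z,\Gamma)$. These variables lie in a compact set on which (17) is strict. There is therefore one $\epsilon_0>0$ such that every deformed star is a subsolution for the new EoS whenever $0<\epsilon\le\epsilon_0$.

By Lemma 2 the maximum mass does not decrease. With $\Gamma'=\Gamma e^{-4\epsilon\psi/\Gamma}$, this means

$$\ln\mathcal M(\Gamma')^2-\ln\mathcal M(\Gamma)^2\ge\epsilon\psi\ge(\Gamma-\Gamma')/4.$$

Finitely many such steps prove the lemma. ∎

### E. The sharp relation

For $1/3\le s\le2/3$, put $\Gamma=1+1/s$ and $\kappa=(\Gamma+4)/32$, so that $1/5<\kappa\le1/4$. We use two quantities defined by the linear EoS, both independent of $\sigma$:

- $q_s$ is the largest value of $M/M_{\max}$ among its stars with $p_c\le\kappa\sigma$.
- $\Lambda_s(q)$ is the deformability of its principal star with $M/M_{\max}=q$.

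**Theorem.** *Let $\rho(p)$ be admissible and convex, with $d\rho/dp\le3$, and let $\bar s\le s\le2/3$. Then*

$$M_{\max}\le\mathcal M(1+1/s)/\sqrt{\rho_s},\tag{20}$$

*and every principal star with $M\le q_sM_{\max}$ satisfies*

$$\Lambda\ge\Lambda_s(M/M_{\max}).\tag{21}$$

*The function $\Lambda_s$ is nonincreasing on $(0,q_s]$. Both bounds are equalities for the linear EoS with squared sound speed $s$.*

*Proof.* The function $\rho(p)-(1/s+1/\kappa)p$ decreases to $-\infty$. It is positive at $p=\rho_s/5$, because $\bar s\le s$ and $\kappa>1/5$. Let $p_*>\rho_s/5$ be its zero, and set $\sigma=p_*/\kappa$. The line $\rho_L=\sigma+p/s$ meets the EoS at $p_*$.

By convexity, the mean slope of $\rho$ on $[0,p_*]$ is at least $1/s$. Hence $\sigma\ge\rho_s$, and the tangent at $p_*$ has slope $1/s+d$ with $0\le d\le4-\Gamma$. Convexity also gives

$$\rho\le\rho_L\quad(p\le p_*),\qquad\rho\ge\sigma(1-\kappa d)+(1/s+d)p\quad(\text{all }p).\tag{22}$$

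Apply Lemma 2 to the second inequality, and then Lemma 4:

$$M_{\max}^2\le\frac{\mathcal M(\Gamma+d)^2}{\sigma(1-\kappa d)}\le\frac{\mathcal M(\Gamma)^2}{\sigma}\,\frac{e^{-d/4}}{1-\kappa d}\le\frac{\mathcal M(\Gamma)^2}\sigma.$$

The last step uses $e^{-d/4}\le1-d/4+d^2/32\le1-\kappa d$. This proves Eq. (20). It also shows that the line $\rho_L$ has a maximum mass $M_L\ge M_{\max}$.

Now let $q=M/M_{\max}\le q_s$ and $q'=M/M_L\le q$. The principal star of mass $M$ for $\rho_L$ has $p_c\le p_*$. By the first inequality of (22), it is a subsolution for $\rho$. In this star $\dot a\le a(2+a)$ and $\dot p\le-\sigma a$. Thus $\ln(1+a/2)\le p_c/\sigma\le1/4$, which gives $a<1$. Lemmas 2 and 3 yield $\Lambda\ge\Lambda_s(q')$.

Finally, consider the linear EoS with the larger surface density $\sigma(q/q')^2$. Its principal star of mass $M$ has mass fraction $q$, has $a<1$, and is a subsolution for $\rho_L$. The same lemmas give $\Lambda_s(q')\ge\Lambda_s(q)$. This proves both Eq. (21) and the monotonicity. ∎

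Convexity entered only through Eq. (22). The bound (21) therefore holds for any admissible EoS that satisfies those two inequalities, even one that reaches the speed of light in the core. For such an EoS, a pointwise bound on the sound speed gives only the causal limit.

The threshold always satisfies $q_s>1/3$. To see this, note that $1/\kappa+1/s\le7$. The uniform star with density $7\kappa\sigma$ and $p_c=\kappa\sigma$ is then a subsolution for $\rho_L$, and it has $C=0.18$. Every linear star has $C^3z\le C^3(1-0.3a)<0.0291$. Equation (7) gives $q_s^2>0.18^3/(1.75\times0.0291)>1/9$. A better estimate for the case of interest follows next.

## V. COMPATIBILITY WITH GW170817 AND GW190814

We take $s=5/11$, so that $\Gamma=3.2$, $c=0.44$ and $\kappa=0.225$. We estimate the linear stars by three further barriers.

### A. Maximum mass

Lemma 1 gives $a<1.12$. We claim that every linear star obeys

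$$z\le Z(a)\equiv1-0.44a-0.17a^4.$$

On this barrier $\dot z-Z'\dot a$ is affine in $k$. At $k=1$ it equals

$$a^2\big[-0.1936(1+2a)+0.17a^2(11-4.04a-5.72a^2)-0.0289a^6(15+11a)\big].$$

This is negative, because $a^2(11-4.04a-5.72a^2)<1.13(1+2a)$ for $a\ge0$. For $a\le0.84$ we have $Z(1+a)\ge1$, so $k=1$ is the worst case.

For larger $a$ we also check $k=0$, where the expression is $a$ times

$$Z\,[0.17a^3(3-a)-0.88-0.44a]+(0.44+0.68a^3)(2-2a).$$

On $[0.84,1]$ the first term is below $-0.35$ and the second is below $0.29$. On $[1,1.12]$ neither is positive. The claim follows.

The function $C^3Z$ is log-concave in $a$. Its maximum lies between $a=0.81$ and $0.82$ and is less than $0.01686$. By Eq. (7),

$$\tfrac{4\pi}3\mathcal M(3.2)^2<0.01686.\tag{23}$$

### B. A lighter star

Let $p_c\le\kappa\sigma$. Then $k>3/4$ by Eq. (3). The variable $\tau=\nu-\nu(0)$ reaches $\Gamma^{-1}\ln(1+\Gamma p_c/\sigma)<0.17$ at the surface. Since $da/d\tau\le2+a$, we have $a<0.4$.

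On the barrier $z=1-0.44a-0.1a^2$ we have $z(1+a)\ge1$, so the worst case is $k=3/4$. There

$$\dot z+(0.44+0.2a)\dot a=a^2(0.3216-0.633a-0.284a^2-0.035a^3)>0.$$

Therefore

$$z\ge1-0.44a-0.1a^2,\tag{24}$$

and Eq. (6) gives $da/d\tau\ge2-1.3a>0$. For $p_c=\kappa\sigma$ the surface has $\tau>0.169$, and hence $a>0.30$.

By continuity, some star with $p_c\le\kappa\sigma$ has $a=0.289$ at its surface. Equation (24) gives $C^3z>0.005310$ for this star. By Eqs. (7) and (23), its mass fraction $q_1$ satisfies

$$0.56<q_1\le q_s.\tag{25}$$

### C. Tidal deformability

In this star $a\le0.289$ and $z\ge1-0.47a$. Consider the barrier

$$\bar\Theta=1+2.26a+1.6a^2.$$

On it, Eqs. (6) and (14) show that $\dot\Theta-\bar\Theta'\dot a$ increases with $k$ and decreases with $z$. At $k=1$ and $z=1-0.47a$ it equals

$$a^2(-2.3178+6.592a-0.304a^2)<0.$$

Thus $\Theta\le\bar\Theta$. Just outside the surface $y=\Theta-2-2a$, so $-2.578<y<-0.791$.

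At this radius $x=1.289/0.289$, which gives $y_1=2.578$, $-3.821<y_2<-3.82$ and $h_1/(3h_2)>526.8$. Equation (13) yields

$$\Lambda>526.8\times\frac{2.578+0.791}{3.821-0.791}>585.$$

This star is a subsolution for its own EoS. By Lemmas 2 and 3, $\Lambda_s(q_1)>585$. Since $1.4/2.5=0.56$, Eq. (25) and the theorem give the following result.

**Corollary.** *Let $\rho(p)$ be admissible and convex, with $d\rho/dp\le3$ and $\bar s\le5/11$. If $M_{\max}\ge2.5M_\odot$, then the principal star of mass $1.4M_\odot$ has $\Lambda>585$.*

By Eq. (11), R-R quark matter has $\bar s\le5/11$ exactly when

$$\omega^2+\tfrac{23}2\omega+\eta(1-\eta)\ge\tfrac{125}4.\tag{26}$$

This condition implies $\omega>1$, and it involves neither $B_{\rm eff}$ nor $\Sigma$. For $\eta\ge5/2$ it holds for every $\bar\lambda$. Table I lists the other cases of interest.

**TABLE I.** Models with $\bar\lambda$ up to the listed value cannot have both $M_{\max}\ge2.5M_\odot$ and $\Lambda(1.4M_\odot)\le580$. The entries follow from Eqs. (9) and (26) and are rounded down.

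| $\eta$ | 0.8 | 0.9 | 1.0 | 1.1 | 1.2 |
|---|---|---|---|---|---|
| $\bar\lambda$ | 0.33 | 0.45 | 0.59 | 0.74 | 0.91 |

The excluded region contains every parameter set in Tables I, III and IV of Ref. [7], and the first set in its Table II. The two remaining sets have $\bar s\simeq0.49$ and $0.58$. They obey the theorem but lie outside the corollary.

For $\eta=1$, the numerical study of Ref. [8] excludes larger $\bar\lambda$, using $M_{\max}\ge2.59M_\odot$ and a different combination of data. Our result needs only $2.5M_\odot$, covers every $\eta>1/2$, and is not tied to the form (8).

## VI. CONCLUSIONS

We have shown that the maximum mass and the tidal deformability of R-R quark stars obey a sharp relation, Eq. (21). The rainbow functions and the bag constant do not enter it, and $\eta$ and $\bar\lambda$ enter only through the mean sound speed $\bar s$. For $\bar s\le5/11$, no model can both support the secondary of GW190814 and satisfy the GW170817 limit $\Lambda(1.4M_\odot)\le580$. The compatibility reported in Ref. [7] therefore fails for most of its parameter sets once the tidal constraint is imposed.

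The result has limits. The theorem concerns nonrotating bare stars with $\bar s\le2/3$ and $M\le q_sM_{\max}$. The constant $5/11$ is sufficient but is not claimed to be optimal, and the observational exclusion is only as firm as the 90% limit of Ref. [2]. Extending Eq. (21) to the whole stable branch, to $\bar s>2/3$, and to arbitrary low-density envelopes is left for future work.
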